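\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\ch}{\hat{\mathsf{c}}}
\newcommand{\cg}{\bar{\mathsf{c}}}
\newcommand{\cl}{\check{\mathsf{c}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dq}[1]{\dot{\langle #1\rangle}}
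\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\AC}{AC}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}

\title{Strong length relaxation in martingale optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the vanishing-mesh limit of multi-step martingale optimal transport with diffusively rescaled increments. The result holds in every dimension and along arbitrary partitions, for Borel costs subject only to growth bounds. The limit is a Benamou--Brenier problem whose Lagrangian is the least expected cost among centred laws with given covariance. This settles a problem of Huesmann and Trevisan. The Gaussian formula they proposed is strictly too large for continuous superquadratic costs. Using the Fleming--Viot process, we also characterize finiteness of the Benamou--Brenier cost by a two-sided estimate with dimension-free constants.
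\end{abstract}

\section{Introduction}

Let $\mu,\nu$ be probability measures on $\R^d$ with finite second moments and in convex order, and let $\cc:\R^d\to\R$ be a cost. For a partition $\pi=\{0=t_0<\dots<t_n=1\}$ with steps $h_i=t_i-t_{i-1}$ and mesh $\|\pi\|=\max_i h_i$, consider the multi-step martingale transport problem
\begin{equation}\label{eq:discrete}
\cc^\pi(\mu,\nu):=\inf\Big\{\sum_{i=1}^n h_i\,\E\Big[\cc\Big(\frac{M_{t_i}-M_{t_{i-1}}}{\sqrt{h_i}}\Big)\Big] : M\text{ martingale},\ M_0\sim\mu,\ M_1\sim\nu\Big\}.
\end{equation}

Huesmann and Trevisan \cite[Theorems 1.1 and 3.1]{HT} proved a \emph{weak length relaxation} theorem. Along a fixed, sufficiently regular continuous martingale $X$, the sum in \eqref{eq:discrete} converges to $\E\int_0^1\cg(\dq{X}_t)\d t$, where
\[
\cg(a):=\E[\cc(\sqrt a\,Z)],\qquad Z\text{ a standard Gaussian vector}.
\]
This motivates the Benamou--Brenier problem
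\begin{equation}\label{eq:bb}
L_{BB}(\mu,\nu):=\inf\Big\{\E\int_0^1 L(\dq{X}_t)\d t : X\in\AC,\ X_0\sim\mu,\ X_1\sim\nu\Big\}
\end{equation}
for a function $L$ on the cone $\Sym^d_+$ of non-negative symmetric matrices. Here $\AC$ is the class of continuous square integrable martingales with absolutely continuous quadratic variation. The first open problem in \cite[Section 6]{HT} asks whether the limit commutes with the minimization, that is, whether
\begin{equation}\label{eq:question}
\liminf_{\|\pi\|\to0}\cc^\pi(\mu,\nu)=\cg_{BB}(\mu,\nu).
\end{equation}

This article determines the limit of \eqref{eq:discrete}. The correct Lagrangian is
\begin{equation}\label{eq:chat}
\ch(a):=\inf\big\{\E[\cc(Y)] : \E[Y]=0,\ \E[Y\otimes Y]=a\big\},\qquad a\in\Sym^d_+.
\end{equation}

\begin{theorem}[strong relaxation]\label{thm:main}
Let $p\ge1$, $\Lambda>0$, and let $\cc:\R^d\to\R$ be a Borel function with
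\begin{equation}\label{eq:growth}
-\Lambda(1+|z|^2)\le\cc(z)\le\Lambda(1+|z|^{2p}).
\end{equation}
Let $\mu,\nu$ have finite second moments and be in convex order. Assume that
\[
\text{(a)}\ \int|x|^{2p}\d\nu<\infty,\qquad\text{or that}\qquad
\text{(b)}\ \cc(z)\ge\Lambda^{-1}|z|^{2p}-\Lambda\ \text{ for all }z.
\]
Then, in $(-\infty,+\infty]$,
\[
\lim_{\|\pi\|\to0}\cc^\pi(\mu,\nu)=\ch_{BB}(\mu,\nu).
\]
\end{theorem}

The cost need not be continuous, convex or homogeneous, and in case (a) it need not be coercive. The marginals may be singular, and no irreducibility is assumed. Without a quadratic lower bound on $\cc$, the function $\ch$ equals $-\infty$ at every positive definite matrix (Remark~\ref{rem:lower}).

Since $\ch\le\cg$, the inequality $\le$ in \eqref{eq:question} follows. Equality fails whenever $\cc$ is continuous and superquadratic, $\mu\ne\nu$ and the limit is finite (Corollary~\ref{cor:gap}). For $d=1$ and $\cc(z)=|z|^{2p}$, the two sides differ exactly by the factor $\E|Z|^{2p}$.

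The main difficulty is that both marginals are prescribed exactly, while the central limit theorem and mollification reach them only approximately. Correcting the error requires a sharp bound on the cost of connecting two measures. Such a bound is our second result. Put
\[
\mathsf M_{2p}(\mu,\nu):=\inf\big\{\E|X_1-X_0|^{2p} : (X_0,X_1)\text{ martingale},\ X_0\sim\mu,\ X_1\sim\nu\big\}.
\]

\begin{theorem}[finiteness]\label{thm:finite}
Let $p\ge1$ and $L(a)=(\Tr a)^p$. For every $d\ge1$ and all $\mu,\nu$ on $\R^d$ with finite second moments and in convex order,
\[
(2p-1)^{-p}\,\mathsf M_{2p}(\mu,\nu)\le L_{BB}(\mu,\nu)\le(2p)^p\,\mathsf M_{2p}(\mu,\nu).
\]
\end{theorem}

The first inequality is classical, and the content lies in the second. If $\mu$ has a finite moment of order $2p$, it follows that a Lagrangian comparable to $|a|^p$ gives finite cost if and only if $\nu$ has one too. In \cite[Proposition 5.1]{HT}, finiteness is obtained for $d=1$ from a moment of order strictly larger than $2p$.

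\paragraph*{Related literature.}
The closest result is due to Baradat, Benamou and Vialard \cite[Section A4]{BBV}. For the fourth-moment cost and uniform partitions, they prove in every dimension that the discrete values converge to a martingale Benamou--Brenier cost. They also obtain compactness of the discrete processes. Theorem~\ref{thm:main} passes from this one cost to the whole class \eqref{eq:growth}. In this class bounded cost need not prevent jumps in the limit, and $\ch$ need not be lower semicontinuous (Example~\ref{ex:lsc}). Our proof therefore does not use compactness of paths.

An earlier line of work concerns the maximal variation of martingales in repeated games \cite{MZ,DM,Ge}. There only the terminal law is constrained, and the one-step functional is positively homogeneous of degree one. Gensbittel \cite{Ge} identifies the limit as a covariance control problem. The idea of optimizing over laws with given covariance, as in \eqref{eq:chat}, is already present in that work.

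Problems of the form \eqref{eq:bb} belong to the semimartingale transport framework of Tan and Touzi \cite{TT}. The case $L(a)=-\Tr\sqrt a$ is studied in \cite{BBHK}. Like \cite{HT}, we pass from Fokker--Planck equations to martingales by the superposition principle \cite{Fi,Tr}. Matrix-valued measures spread along the segments of a martingale coupling, which we use in Proposition~\ref{prop:liminf}, appear in \cite{BoBo}. Mixing martingale kernels to maximize their supports is a device from \cite{DT}.

\paragraph*{Outline.}
Section~\ref{sec:notation} fixes notation and collects basic facts. Theorem~\ref{thm:finite} is proved in Section~\ref{sec:finite}. Section~\ref{sec:adjust} shows how to adjust the horizon and the terminal law of a martingale at small cost. Section~\ref{sec:relax} contains the proof of Theorem~\ref{thm:main}, the comparison with \eqref{eq:question} and examples. Section~\ref{sec:conclusion} lists open questions, and Appendix~\ref{app} deals with measurability.

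\section{Notation and basic facts}\label{sec:notation}

We write $m_r(\eta)=\int|z|^r\d\eta$, and $\cP^0_r$ for the set of centred probability measures on $\R^d$ with $m_r<\infty$. The image of $\eta$ under $z\mapsto\lambda z$ is $\eta^{(\lambda)}$. The convex order is denoted by $\preceq$, the Wasserstein distance of order one by $W_1$, and the open ball of radius $r$ about $0$ by $B_r$. A centred measure is \emph{non-degenerate} if no proper linear subspace carries it. Constants $C$ depend only on $p,\Lambda,d$. Probability spaces are enlarged whenever needed.

\paragraph*{Cost functionals.}
Adding $k(1+|z|^2)$ to $\cc$ adds the same number $k(1+m_2(\nu)-m_2(\mu))$ to $\cc^\pi$, $\ch_{BB}$ and $\cg_{BB}$. In all proofs we therefore assume
\begin{equation}\label{eq:normal}
1+|z|^2\le\cc(z)\le C(1+|z|^{2p}),
\end{equation}
and in case (b) also $\cc(z)\ge\Lambda^{-1}|z|^{2p}$.

Let $\mathcal U$ be the set of triples $(\alpha,\beta,u)\in\R\times\R^d\times\Sym^d$ such that $\alpha+\beta\cdot z+z\cdot uz\le\cc(z)$ for all $z$. Define
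\[
\cl(a):=\sup\{\alpha+\Tr(ua):(\alpha,\beta,u)\in\mathcal U\}.
\]
This function is convex, and $0\le\cl\le\ch$.

\begin{lemma}\label{lem:cost}
\begin{enumerate}
\item[(i)] The infimum in \eqref{eq:chat} may be restricted to finitely valued $Y$. The function $\ch$ is convex, $\ch(0)=\cc(0)$ and $\ch(a)\le C(1+(\Tr a)^p)$. In particular, $\ch$ is continuous on positive definite matrices.
\item[(ii)] If $a$ is positive definite, then $\cl(a)=\ch(a)$ and the supremum defining $\cl(a)$ is attained.
\item[(iii)] If $a\in\Sym^d_+$, $\lambda\in(0,1)$ and $0<\eps\le1-\lambda^2$, then
\begin{equation}\label{eq:interior}
\ch(\lambda^2a+\eps\Id)\le\cl(a)+C(1-\lambda^2).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The mean of an integrable random vector lies in the convex hull of its range. Applied to $(Y,Y\otimes Y,\cc(Y))$, this gives the first claim. Convexity follows by mixing laws. If $a\ne0$ has eigenvalues $a_k$ and orthonormal eigenvectors $e_k$, let $Y$ take each of the values $\pm\sqrt{\Tr a}\,e_k$ with probability $a_k/(2\Tr a)$. This gives the upper bound.

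(ii) The function $\Phi(m,a'):=\inf\{\E[\cc(Y)]:\E[Y]=m,\ \E[Y\otimes Y]=a'\}$ is convex and finite on $\{a'\ge m\otimes m\}$. The point $(0,a)$ is interior to this set. Hence $\Phi$ has an affine minorant $\alpha+\beta\cdot m+\Tr(ua')$ which is exact at $(0,a)$. Since $\Phi(z,z\otimes z)=\cc(z)$, the triple $(\alpha,\beta,u)$ belongs to $\mathcal U$.

(iii) By (ii) and convexity of $\cl$, the left side is at most $\lambda^2\cl(a)+\eps\ch(\Id)+(1-\lambda^2-\eps)\cc(0)$.
\end{proof}

\paragraph*{Martingales.}
The \emph{action} $J$ of a martingale $X\in\AC$ on $[0,T]$ is $\E\int_0^T\ch(\dq{X}_t)\d t$. The action of a martingale indexed by a partition of an interval is the sum in \eqref{eq:discrete}. For $\eta\in\cP_2^0$, we let $V_T(\eta)$ be the infimum of $J$ over $X\in\AC$ on $[0,T]$ with $X_0=0$ and $X_T\sim\eta$. We also set $V^\pi(\eta):=\cc^\pi(\delta_0,\eta)$.

Let $\mathcal K$ be the set of Borel kernels $x\mapsto\eta_x\in\cP^0_2$ such that $x+z$ has law $\nu$ under $\mu(\mathrm dx)\eta_x(\mathrm dz)$. Conditioning on the starting point gives the following identities, proved in Appendix~\ref{app}.

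\begin{lemma}\label{lem:kernel}
The functions $\ch$, $V_1$ and $V^\pi$ are universally measurable, and
\[
\ch_{BB}(\mu,\nu)=\inf_{\mathcal K}\int V_1(\eta_x)\d\mu(x),\qquad
\cc^\pi(\mu,\nu)=\inf_{\mathcal K}\int V^\pi(\eta_x)\d\mu(x).
\]
\end{lemma}

\begin{remark}[reduction to the span]\label{rem:span}
Let $H$ be the linear span of the support of $\eta$. A martingale with terminal law $\eta$ stays in $H$. A centred vector whose covariance has range in $H$ takes values in $H$. Thus $V_T(\eta)$ and $V^\pi(\eta)$ can be computed inside $H$, with the cost $\cc|_H$, and there $\eta$ is non-degenerate. If $H=\{0\}$, then $V_1(\eta)=V^\pi(\eta)=\cc(0)$.
\end{remark}

We use the classical inequality (cf.\ \cite{Za})
\begin{equation}\label{eq:zakai}
\E|X_t-X_s|^{2p}\le(2p-1)^p(t-s)^{p-1}\,\E\int_s^t(\Tr\dq{X}_r)^p\d r,\qquad X\in\AC.
\end{equation}
To check the constant, stop $X-X_s$ so that it is bounded and put $y(r)=\E|X_r-X_s|^{2p}$. It\^o's formula and H\"older's inequality give $y'\le p(2p-1)y^{1-1/p}\|\Tr\dq{X}_r\|_{L^p}$. Integrate this, then apply Jensen's inequality and Fatou's lemma.

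\paragraph*{Fokker--Planck equations.}
We need the superposition principle in the following form; see \cite[Theorem 2.5]{Tr} or \cite[Theorem 2.1]{HT}.

\begin{theorem}\label{thm:sp}
Let $(\varrho_t)_{t\in[0,T]}$ be a narrowly continuous curve of probability measures with finite second moments. Let $a:(0,T)\times\R^d\to\Sym^d_+$ be Borel with $\int_0^T\!\int|a|\d\varrho_t\d t<\infty$. Suppose that $\partial_t\varrho=\frac12\sum_{j,k}\partial^2_{jk}(a_{jk}\varrho)$ in distributions. Then there is $X\in\AC$ with $X_t\sim\varrho_t$ for all $t$ and $\dq{X}_t=a(t,X_t)$.
\end{theorem}

\paragraph*{The Fleming--Viot process.}
There is a continuous process $(\fm_t)_{t\ge0}$ of probability measures on $[0,1]$, started at Lebesgue measure, with the following property \cite{FV,EK}. For $f,g\in C([0,1])$, the processes $\fm_t(f)$ and $\fm_t(g)$ are martingales with covariation
\begin{equation}\label{eq:fv}
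\int_0^t\big(\fm_s(fg)-\fm_s(f)\fm_s(g)\big)\d s.
\end{equation}
This is the Fleming--Viot process without mutation or selection. Its mean $\E[\fm_t]$ is Lebesgue measure. The function $y(t)=\E[\fm_t(f)\fm_t(g)]$ solves $y'=\int fg-y$, which identifies the measure $\E[\fm_t\otimes\fm_t]$. In particular, for Borel $\psi\ge0$ vanishing on the diagonal,
\begin{equation}\label{eq:two}
\E\iint\psi\d\fm_t\d\fm_t=e^{-t}\int_0^1\!\!\int_0^1\psi(v,w)\d v\d w.
\end{equation}

\section{Finiteness of the cost}\label{sec:finite}

To reach a given law, we follow the barycentre of a Fleming--Viot process started from that law.

\begin{proposition}[Fleming--Viot interpolation]\label{prop:fv}
Let $\kappa$ be a random centred probability measure on $\R^d$, measurable with respect to a $\sigma$-algebra $\mathcal G$, with $\E[m_{2p}(\kappa)]<\infty$. Let $\delta>0$. There is $U\in\AC$ on $[0,\delta]$, in a filtration with $\cF_0\supseteq\mathcal G$, such that $U_0=0$, the law of $U_\delta$ given $\mathcal G$ is $\kappa$, and
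\[
\E\big[(\Tr\dq{U}_t)^p\big]\le(2p/\delta)^p\,\E[m_{2p}(\kappa)]\qquad\text{for a.e.\ }t.
\]
The process $U$ is built from $\kappa$ and an independent Fleming--Viot process.
\end{proposition}

\begin{proof}
Choose a jointly Borel map $(\kappa,v)\mapsto F(\kappa,v)\in\R^d$ such that $F=F(\kappa,\cdot)$ pushes Lebesgue measure on $[0,1]$ to $\kappa$. Take $\fm$ independent of everything given, and put $N_t:=\fm_t(F)$. Then $N_0=0$.

Approximate $F$ in $L^2(\Omega\times[0,1])$ by finite sums $F_k$ of terms $\mathbf 1_A(\omega)f(v)$, with $A\in\mathcal G$ and $f$ continuous. We have $\E[\fm_t(|F-F_k|^2)]=\|F-F_k\|_{L^2}^2$ for every $t$. Doob's inequality and \eqref{eq:fv} then show that $N$ has a continuous version. This version is a martingale bounded in $L^2$, its quadratic variation is absolutely continuous, and
\[
\Tr\dq{N}_t=\fm_t(|F-N_t|^2)=\frac12\iint|F(v)-F(w)|^2\d\fm_t(v)\d\fm_t(w).
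\]
By Jensen's inequality and \eqref{eq:two},
\begin{equation}\label{eq:decay}
\E\big[(\Tr\dq{N}_t)^p\big]\le2^{-p}e^{-t}\,\E\iint|y-z|^{2p}\d\kappa(y)\d\kappa(z)\le2^pe^{-t}\,\E[m_{2p}(\kappa)].
\end{equation}

The limit $N_\infty$ exists almost surely and in $L^2$. If $g$ is $1$-Lipschitz, then $\E[\fm_t(g\circ F)\mid\mathcal G]=\int g\d\kappa$, while
\[
\E|\fm_t(g\circ F)-g(N_t)|\le\E\big[\fm_t(|F-N_t|^2)\big]^{1/2}\to0.
\]
So $N_\infty$ has law $\kappa$ given $\mathcal G$. Set $U_t:=N_{-p\log(1-t/\delta)}$ for $t\in[0,\delta]$. The time change has derivative $p/(\delta-t)$, and \eqref{eq:decay} gives
\[
\E\big[(\Tr\dq{U}_t)^p\big]\le\Big(\frac p{\delta-t}\Big)^p2^p\Big(1-\frac t\delta\Big)^p\E[m_{2p}(\kappa)]=\Big(\frac{2p}\delta\Big)^p\E[m_{2p}(\kappa)].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The lower bound is \eqref{eq:zakai}. For the upper bound, take a martingale coupling $(X_0,X_1)$ of finite cost. Apply Proposition~\ref{prop:fv} with $\delta=1$ to the law of $X_1-X_0$ given $X_0$, and use $X_0+U$ in \eqref{eq:bb}.
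\end{proof}

By Lemma~\ref{lem:cost}(i), \eqref{eq:normal} and \eqref{eq:zakai}, the martingale $U$ and its restriction to any partition of $[0,\delta]$ both satisfy
\begin{equation}\label{eq:repair}
J\le C\big(\delta+\delta^{1-p}\,\E[m_{2p}(\kappa)]\big).
\end{equation}
In particular, for every $\pi$,
\begin{equation}\label{eq:dominate}
V_1(\eta)\le C(1+m_{2p}(\eta)),\qquad V^\pi(\eta)\le C(1+m_{2p}(\eta)).
\end{equation}

\section{Adjusting the horizon and the terminal law}\label{sec:adjust}

We first free a short time interval in which a correction can be made. A uniform acceleration may be expensive, since $\ch(2a)$ need not be controlled by $\ch(a)$. We therefore accelerate only where the diffusion is bounded.

\begin{lemma}[gaining time]\label{lem:time}
For $\eta\in\cP^0_{2p}$ there is a function $\omega$, with $\omega(\delta)\to0$ as $\delta\to0$, such that
\[
V_{T-\delta}(\eta)\le V_T(\eta)+\omega(\delta)\qquad\text{for }T\in[1,2],\ \delta\in(0,1/8].
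\]
\end{lemma}

\begin{proof}
Let $X$ be admissible for $V_T(\eta)$, with filtration $(\cF_t)$ and $a=\dq{X}$. Put $K=\delta^{-1/(2p)}$ and
\[
S:=\{t\in[0,\tfrac12]:\Tr a_t\le K\},\qquad
\theta(t):=t-4\delta\,|S\cap[0,t]|,\qquad
G:=\{|S|\ge\tfrac14\}\in\cF_{1/2}.
\]
On $G^c$ we have $\Tr\langle X\rangle_T\ge K/4$, so $\P(G^c)\le4m_2(\eta)/K$. Let $\tau=T$ on $G$ and $\tau=1/2$ on $G^c$.

The clock $\theta$ is adapted and $1/2\le\dot\theta\le1$. Hence $X'_s:=X_{\theta^{-1}(s)\wedge\tau}$ belongs to $\AC$ in the time-changed filtration $(\cF'_s)$, and $\cF'_{1/2}\supseteq\cF_{1/2}$. On $G$, the process $X'$ stops at $X_T$ at time $\theta(T)\in[T-2\delta,T-\delta]$. On $G^c$, it stops at $X_{1/2}$ by time $1/2$.

Let $\kappa=\delta_0$ on $G$. On $G^c$, let $\kappa$ be the law of $X_T-X_{1/2}$ given $\cF_{1/2}$. Add to $X'$ the martingale of Proposition~\ref{prop:fv}, run during $[1/2,3/4]$ and constant afterwards; it vanishes on $G$. The sum $X''$ is admissible for $V_{T-\delta}(\eta)$.

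The action of $X''$ up to time $\theta(\tau)$ is $\E\int_0^\tau\dot\theta\,\ch(a_t/\dot\theta)\d t$. Outside $S$ the integrand is $\ch(a_t)$. On $S$, convexity gives
\[
(1-4\delta)\,\ch\Big(\frac{a_t}{1-4\delta}\Big)\le(1-8\delta)\ch(a_t)+4\delta\,\ch(2a_t)\le\ch(a_t)+C\delta(1+K^p).
\]
After time $\theta(\tau)$, the event $G$ contributes at most $\delta\cc(0)$. By Proposition~\ref{prop:fv} and the conditional Jensen inequality, $G^c$ contributes at most
\[
C\,\E\big[(1+|X_T-X_{1/2}|^{2p})\mathbf 1_{G^c}\big]\le C\,\E\big[(1+|X_T|^{2p})\mathbf 1_{G^c}\big].
\]
Since $\ch\ge0$, we conclude that for every $R>0$
\[
J(X'')\le J(X)+C\sqrt\delta+C(1+R^{2p})\,m_2(\eta)\,\delta^{1/(2p)}+C\int_{|z|>R}|z|^{2p}\d\eta.
\]
Let $\omega(\delta)$ be the infimum over $R$ of the error terms.
\end{proof}

Convex order is not stable under small perturbations. The next result shows that a slight contraction of the target, followed by stopping, restores it.

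\begin{proposition}[exact terminal law]\label{prop:exact}
Let $\eta\in\cP^0_{2p}$ be non-degenerate, $\lambda\in(0,1)$, $T_n\le2$ and $\delta_n\to\delta>0$. Let $M^n$ be martingales started at $0$, with $\eps_n:=W_1(\mathrm{Law}(M^n_{T_n}),\eta^{(\lambda)})\to0$. Suppose that either
\begin{itemize}
\item each $M^n$ belongs to $\AC$ on $[0,T_n]$, or
\item each $M^n$ is indexed by a partition of $[0,T_n]$, and its increments are bounded by a constant $r_n$, with $r_n\to0$.
\end{itemize}
Then, for large $n$, there is a martingale $\tilde M^n$ on $[0,T_n+\delta_n]$, started at $0$ and with terminal law exactly $\eta$, such that
\[
J(\tilde M^n)\le J(M^n)+C\delta+C\delta^{1-p}(1-\lambda^{2p})\,m_{2p}(\eta)+o(1).
\]
In the first case $\tilde M^n\in\AC$. In the second, $\tilde M^n$ is indexed by the given partition followed by any prescribed partition of $[T_n,T_n+\delta_n]$.
\end{proposition}

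\begin{proof}
\emph{Step 1: stopping.} Let $D$ be the closed convex hull of the support of $\eta$. As $\eta$ is centred and non-degenerate, $0$ is interior to $D$. So there is $r>0$ with $\lambda D+B_{4r}\subseteq D$. Fix $R>0$. Let $\tau_n$ be the first time at which $\dist(M^n,\lambda D)\ge r$ or $|M^n|\ge R$, and $\tau_n=T_n$ if there is no such time. For large $n$,
\[
M^n_{\tau_n}\in Q:=\{x:\dist(x,\lambda D)\le2r,\ |x|\le R+r\}.
\]
The function $\dist(\cdot,\lambda D)$ is convex and $1$-Lipschitz, and it vanishes on the support of $\eta^{(\lambda)}$. Doob's inequality gives
\begin{equation}\label{eq:exit}
\P(\tau_n<T_n)\le\frac{\eps_n}r+\frac{m_1(\eta)+\eps_n}R.
\end{equation}

\emph{Step 2: the law $\zeta_n$ of $M^n_{\tau_n}$ satisfies $\zeta_n\preceq\eta$ for large $n$.} The compact set $Q'=Q+\overline{B_r}$ lies in the interior of $D$. The function $(x,e)\mapsto\eta(\{y:(y-x)\cdot e>0\})$ is lower semicontinuous and positive on $Q'\times\{|e|=1\}$. It therefore has a minimum $\gamma>0$ there.

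Let $f$ be convex with $I:=\int f\d\eta<\infty$. Both $\zeta_n$ and $\eta$ are centred, so we may subtract an affine function and assume $f\ge0=f(0)$. For each $x$ we have $f\ge f(x)$ on a half-space whose boundary contains $x$. Hence $f\le I/\gamma$ on $Q'$, and the subgradients of $f$ at points of $Q$ have norm at most $I/(\gamma r)$.

Let $g$ be the supremum of the supporting affine functions of $f$ at points of $Q$. It is convex and $I/(\gamma r)$-Lipschitz, with $g\le f$ everywhere and $g=f$ on $Q$. Using optional stopping and $f(\lambda z)\le\lambda f(z)$, we get
\[
\int f\d\zeta_n=\E[g(M^n_{\tau_n})]\le\E[g(M^n_{T_n})]\le\int f\d\eta^{(\lambda)}+\frac{\eps_nI}{\gamma r}\le\Big(\lambda+\frac{\eps_n}{\gamma r}\Big)I.
\]
The last factor is at most $1$ for large $n$, independently of $f$.

\emph{Step 3: completion.} Let $R=R_n\to\infty$ so slowly that $\zeta_n\preceq\eta$ still holds for large $n$. By \eqref{eq:exit}, $\P(\tau_n<T_n)\to0$. Thus $\zeta_n\to\eta^{(\lambda)}$ narrowly, and $\liminf_n m_{2p}(\zeta_n)\ge\lambda^{2p}m_{2p}(\eta)$.

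Strassen's theorem \cite{St} provides a martingale coupling of $\zeta_n$ and $\eta$. Let $\kappa_n$ be the conditional law of its increment, evaluated at the starting point $M^n_{\tau_n}$. The Hessian of $|x|^{2p}$ is at least $2p|x|^{2p-2}\Id$, so Taylor's formula gives
\[
|x+z|^{2p}\ge|x|^{2p}+2p|x|^{2p-2}x\cdot z+C^{-1}|z|^{2p}.
\]
Integrating against the coupling,
\[
\E[m_{2p}(\kappa_n)]\le C\big(m_{2p}(\eta)-m_{2p}(\zeta_n)\big)\le C(1-\lambda^{2p})\,m_{2p}(\eta)+o(1).
\]
On $[0,T_n]$, let $\tilde M^n$ be $M^n$ stopped at $\tau_n$. As costs are non-negative, stopping increases the action by at most $2\cc(0)\P(\tau_n<T_n)$. On $[T_n,T_n+\delta_n]$, add the martingale of Proposition~\ref{prop:fv} for $\kappa_n$, restricted to the prescribed partition in the discrete case. The claim follows from \eqref{eq:repair}.
\end{proof}

\section{Strong relaxation}\label{sec:relax}

We prove the two inequalities for martingales started at $0$, and then integrate over the starting point.

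\begin{proposition}[upper bound]\label{prop:limsup}
If $\eta\in\cP^0_{2p}$ and $\|\pi_n\|\to0$, then $\limsup_nV^{\pi_n}(\eta)\le V_1(\eta)$.
\end{proposition}

\begin{proof}
By Remark~\ref{rem:span} we may take $\eta$ non-degenerate. Fix $\delta\in(0,1/8]$ and $\lambda\in(0,1)$, and put $T=1-\delta$. Let $X$ be admissible for $V_T(\eta)$ with finite action. Write $X_t=\int_0^t\sqrt{a_s}\d W_s$, where $a=\dq{X}$ and $W$ is an $(\cF_t)$-Brownian motion.

\emph{Step 1: simple coefficients.} Let $\gamma>0$. We claim that there are times $0=s_0<\dots<s_k=T$ and finitely valued $\cF_{s_{j-1}}$-measurable matrices $b_j\in\Sym^d_+$ such that, with $G_j:=\sqrt{b_j}\,(W_{s_j}-W_{s_{j-1}})$,
\begin{equation}\label{eq:simple}
\E\Big|\sum_jG_j-\lambda X_T\Big|\le\gamma,\qquad
\sum_j(s_j-s_{j-1})\,\E[\ch(b_j)]\le J(X)+C(1-\lambda^2)+\gamma.
\end{equation}
Consider first $b^\eps:=\lambda^2a\mathbf 1_{\{\Tr a\le1/\eps\}}+\eps\Id$. It tends to $\lambda^2a$ in $L^1(\mathrm dt\otimes\P)$ as $\eps\to0$. For small $\eps$, \eqref{eq:interior} gives
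\[
\ch(b^\eps)\le\ch(a)+\cc(0)\mathbf 1_{\{\Tr a>1/\eps\}}+C(1-\lambda^2).
\]
For fixed $\eps$, the process $b^\eps$ takes values in a compact convex set of positive definite matrices, on which $\ch$ is continuous. Approximate $b^\eps$ in $L^1$ by simple adapted processes with finitely many values in that set. Then \eqref{eq:simple} follows from It\^o's isometry and the inequality $|\sqrt b-\sqrt{b'}|^2\le C|b-b'|$.

\emph{Step 2: random walks.} For each value $v$ of the $b_j$, choose a finitely supported centred law $\sigma_v$ with covariance $v$ and $\int\cc\d\sigma_v\le\ch(v)+\gamma$. Denote by $t_i,h_i$ the points and steps of $\pi_n$. Let $I_j=\{i:t_i\in(s_{j-1},s_j]\}$, and let $T_n$ be the last point of $\pi_n$ in $[0,T]$.

Note that $\sum_{i\in I_j}h_i\to s_j-s_{j-1}$. By Lindeberg's theorem and the bound on second moments, an independent sample $(Y_i)_{i\in I_j}$ from $\sigma_v$ can be coupled with a vector $G\sim\mathcal N(0,(s_j-s_{j-1})v)$ so that
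\[
\E\Big|\sum_{i\in I_j}\sqrt{h_i}\,Y_i-G\Big|\to0\qquad\text{as }n\to\infty.
\]
For each $j$, use fresh independent randomness to draw the block $(Y_i)_{i\in I_j}$ from this coupling for $v=b_j$, conditioned on $G=G_j$.

Given $\cF_{s_{j-1}}$ and the earlier blocks, $G_j$ has law $\mathcal N(0,(s_j-s_{j-1})b_j)$. Under the same conditioning, the $j$-th block is therefore an independent sample from $\sigma_{b_j}$. Hence $M^n_{t_l}:=\sum_{i\le l}\sqrt{h_i}\,Y_i$ is a martingale in its own filtration. Its increments are bounded by a constant, depending on $\gamma$, times $\sqrt{\|\pi_n\|}$. By \eqref{eq:simple},
\[
\limsup_n\E|M^n_{T_n}-\lambda X_T|\le\gamma,\qquad
\limsup_nJ(M^n)\le J(X)+C(1-\lambda^2)+2\gamma.
\]

\emph{Step 3: conclusion.} Let $\gamma=\gamma_n\to0$ slowly enough that Proposition~\ref{prop:exact} applies, with $\delta_n=1-T_n\to\delta$ and the remaining points of $\pi_n$. Optimizing over $X$ and using Lemma~\ref{lem:time}, we obtain
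\[
\limsup_nV^{\pi_n}(\eta)\le V_1(\eta)+\omega(\delta)+C(1-\lambda^2)+C\delta+C\delta^{1-p}(1-\lambda^{2p})\,m_{2p}(\eta).
\]
Let $\lambda\to1$, and then $\delta\to0$.
\end{proof}

We state the lower bound for mixtures, so that it can later be applied to convex combinations of kernels.

\begin{proposition}[lower bound]\label{prop:liminf}
Let $\eta\in\cP^0_{2p}$. For each $n$, let $\sum_kw_{n,k}\eta_{n,k}$ be a finite convex combination of measures in $\cP^0_2$, all carried by the linear span of the support of $\eta$. Suppose that these combinations converge narrowly to $\eta$. If $\pi_{n,k}$ are partitions with $\max_k\|\pi_{n,k}\|\to0$, then
\[
V_1(\eta)\le\ell:=\liminf_n\sum_kw_{n,k}V^{\pi_{n,k}}(\eta_{n,k}).
\]
\end{proposition}

\begin{proof}
By Remark~\ref{rem:span} we may take $\eta$ non-degenerate. We may also assume that $\ell$ is a finite limit.

\emph{Step 1: an approximate Fokker--Planck equation.} Let $M$ be a martingale on a partition $\pi$, with $M_0=0$ and finite action. Put $\Delta_i=M_{t_i}-M_{t_{i-1}}$. Define a probability measure $\Gamma$ in the variables $(t,x,z)\in[0,1]\times\R^d\times\R^d$ by
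\[
\int f\d\Gamma:=\sum_ih_i\,\E\int_0^12(1-s)\,f\Big(t_i,\,M_{t_{i-1}}+s\Delta_i,\,\frac{\Delta_i}{\sqrt{h_i}}\Big)\d s.
\]
Then $\int\cc(z)\d\Gamma=J(M)$, and $\int|x|^2\d\Gamma\le\E|M_1|^2=\int|z|^2\d\Gamma\le J(M)$.

Let $\phi\in C_c^\infty(\R\times\R^d)$. Taylor's formula with integral remainder and the martingale property give
\[
\sum_i\E\big[\phi(t_i,M_{t_i})-\phi(t_i,M_{t_{i-1}})\big]=\frac12\int z\cdot\nabla^2\phi(t,x)z\d\Gamma.
\]
The sum $\sum_i\E[\phi(t_i,M_{t_{i-1}})-\phi(t_{i-1},M_{t_{i-1}})]$ differs from $\int\partial_t\phi\d\Gamma$ by at most $C_\phi\sum_ih_i(h_i+\E|\Delta_i|)$. By \eqref{eq:normal}, therefore,
\begin{equation}\label{eq:approx}
\Big|\int\big(\partial_t\phi+\tfrac12z\cdot\nabla^2\phi\,z\big)\d\Gamma-\E[\phi(1,M_1)]+\phi(0,0)\Big|\le C_\phi\sqrt{\|\pi\|}\,J(M).
\end{equation}
Since $\E[\phi(t_i,M_{t_{i-1}})\Delta_i]=0$, we also have
\begin{equation}\label{eq:drift}
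\Big|\int\phi(t,x)\,z\d\Gamma\Big|\le\|\nabla\phi\|_\infty\sum_i\sqrt{h_i}\,\E|\Delta_i|^2\le C_\phi\sqrt{\|\pi\|}\,J(M).
\end{equation}

\emph{Step 2: passing to the limit.} Choose martingales that are optimal for $V^{\pi_{n,k}}(\eta_{n,k})$ up to $1/n$. Let $\Gamma_n$ be the mixture of their measures $\Gamma$ with weights $w_{n,k}$. The $(t,x)$-marginals of
\[
\Gamma_n,\qquad(z\otimes z)\,\Gamma_n,\qquad\cc(z)\,\Gamma_n
\]
have bounded masses. Along a subsequence they converge vaguely to finite measures $\varrho$, $\ba$ and $\be$. The measure $\ba$ takes values in $\Sym^d_+$, and $\be\ge0$ has mass at most $\ell$. By the moment bound, $\varrho$ is a probability measure with finite second moment. Its time marginal is Lebesgue measure on $[0,1]$.

Let $(\alpha,\beta,u)\in\mathcal U$. Multiply the inequality $\alpha+\beta\cdot z+z\cdot uz\le\cc(z)$ by a test function $\phi\ge0$ and integrate against $\Gamma_n$. By \eqref{eq:drift} the linear term disappears in the limit. Thus
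\begin{equation}\label{eq:measure}
\alpha\varrho+\Tr(u\ba)\le\be\qquad\text{as measures}.
\end{equation}

We now extend the three measures to $\R\times\R^d$. Let $\varrho=\mathrm dt\otimes\delta_0$ for $t<0$ and $\varrho=\mathrm dt\otimes\eta$ for $t>1$. On both regions let $\ba=0$ and $\be=\cc(0)\varrho$. Inequality \eqref{eq:measure} persists, because $\alpha\le\cc(0)$. The extension absorbs the boundary terms in the limit of \eqref{eq:approx}, so that
\begin{equation}\label{eq:limitfpe}
\partial_t\varrho=\tfrac12\sum_{j,k}\partial^2_{jk}\ba_{jk}\qquad\text{in distributions on }\R\times\R^d.
\end{equation}

\emph{Step 3: mollification.} Let $\psi_\eps$ be a smooth probability density with compact support in $(0,\eps)$, and let $g_\eps$ be the density of $\mathcal N(0,\eps\Id)$. Convolve $\varrho,\ba,\be$ with $\psi_\eps(t)g_\eps(x)$ to obtain smooth functions $\varrho^\eps,\ba^\eps,\be^\eps$. The measures are finite on bounded time strips, so the linear relations \eqref{eq:measure} and \eqref{eq:limitfpe} are preserved. Each $\varrho^\eps(t,\cdot)$ is a strictly positive probability density with finite second moment, and
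\[
\varrho^\eps(0,\cdot)=g_\eps,\qquad\varrho^\eps(1+\eps,\cdot)=\eta*g_\eps.
\]
Set $a^\eps:=\ba^\eps/\varrho^\eps$. Taking the supremum over $\mathcal U$ gives $\cl(a^\eps)\varrho^\eps\le\be^\eps$ at every point. As $\ba^\eps$ is integrable, Theorem~\ref{thm:sp} provides $X^\eps\in\AC$ on $[0,1+\eps]$, with marginals $\varrho^\eps(t,\cdot)$, such that
\[
\E\int_0^{1+\eps}\cl(\dq{X^\eps}_t)\d t\le\int_0^{1+\eps}\!\!\int\be^\eps\d x\d t\le\ell+2\eps\,\cc(0).
\]

\emph{Step 4: restoring the endpoints.} Fix $\lambda\in(0,1)$ and $\delta\in(0,1/8]$. With $W$ an independent Brownian motion, put
\[
M^\eps:=\lambda(X^\eps-X^\eps_0)+\sqrt\eps\,W.
\]
This martingale starts at $0$, and its terminal law is within $C\sqrt\eps$ of $\eta^{(\lambda)}$ in $W_1$. Moreover $\dq{M^\eps}=\lambda^2\dq{X^\eps}+\eps\Id$. By \eqref{eq:interior}, $\limsup_{\eps\to0}J(M^\eps)\le\ell+C(1-\lambda^2)$.

Apply Proposition~\ref{prop:exact} along a sequence $\eps\to0$, completing on $[1+\eps,1+\delta]$. Together with Lemma~\ref{lem:time}, this gives
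\[
V_1(\eta)-\omega(\delta)\le V_{1+\delta}(\eta)\le\ell+C(1-\lambda^2)+C\delta+C\delta^{1-p}(1-\lambda^{2p})\,m_{2p}(\eta).
\]
Let $\lambda\to1$, and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Moments.} In case (a), every kernel in $\mathcal K$ satisfies $\int m_{2p}(\eta_x)\d\mu\le4^pm_{2p}(\nu)$. In case (b), Jensen's inequality gives $\ch(a)\ge\Lambda^{-1}(\Tr a)^p$, so $m_{2p}\le CV_1$ by \eqref{eq:zakai}. Also $m_{2p}\le CV^\pi$, because the inequalities of Burkholder and Jensen give
\[
\E\Big|\sum_i\sqrt{h_i}\,Y_i\Big|^{2p}\le C\,\E\Big(\sum_ih_i|Y_i|^2\Big)^p\le C\sum_ih_i\,\E|Y_i|^{2p}
\]
for martingale differences $Y_i$. In either case, a bound on $\int V_1(\eta_x)\d\mu$ or on $\int V^\pi(\eta_x)\d\mu$ yields a bound on $\int m_{2p}(\eta_x)\d\mu$, uniformly in $\pi$.

\emph{Upper bound.} Let $\|\pi_n\|\to0$, and take $(\eta_x)\in\mathcal K$ with $\int V_1(\eta_x)\d\mu<\infty$. By \eqref{eq:dominate}, the functions $V^{\pi_n}(\eta_x)$ have a common $\mu$-integrable majorant. Lemma~\ref{lem:kernel}, the reverse Fatou lemma and Proposition~\ref{prop:limsup} give
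\[
\limsup_n\cc^{\pi_n}(\mu,\nu)\le\int V_1(\eta_x)\d\mu.
\]
The infimum of the right side is $\ch_{BB}(\mu,\nu)$.

\emph{Lower bound.} Let $\|\pi_n\|\to0$, and take $(\eta^n_x)\in\mathcal K$ such that the numbers $\int V^{\pi_n}(\eta^n_x)\d\mu$ are finite and converge to some $\ell<\infty$. By Lemma~\ref{lem:kernel}, it suffices to show that $\ch_{BB}(\mu,\nu)\le\ell$. We know that $A:=\sup_n\int m_{2p}(\eta^n_x)\d\mu$ is finite.

Let $(f_j)$ be dense in the unit ball of $C_0(\R^d)$. The maps $x\mapsto(2^{-j}\int f_j\d\eta^n_x)_j$ are bounded in the Hilbert space $L^2(\mu;\ell^2(\mathbb N))$. By Mazur's lemma, there are finite convex combinations
\[
\tilde\eta^n_x=\sum_{k\ge n}w_{n,k}\,\eta^k_x,
\]
with weights independent of $x$, which converge vaguely for $\mu$-a.e.\ $x$ to a sub-probability measure $\eta_x$. By Fatou's lemma, $\int\liminf_nm_{2p}(\tilde\eta^n_x)\d\mu\le A$. So for $\mu$-a.e.\ $x$ we have $\eta_x\in\cP^0_{2p}$, and the convergence is narrow. By dominated convergence, $(\eta_x)\in\mathcal K$.

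The span of the support may have dropped in the limit. To restore it, put $\eta^*_x:=\sum_{n\ge1}2^{-n}\eta^n_x$. This kernel belongs to $\mathcal K$, and $\int m_{2p}(\eta^*_x)\d\mu\le A$. For $\eps\in(0,1)$, the support of $(1-\eps)\eta_x+\eps\eta^*_x$ contains the supports of all the $\eta^n_x$. Proposition~\ref{prop:liminf} thus applies to the combinations $(1-\eps)\tilde\eta^n_x+\eps\eta^*_x$, where $\eta^k_x$ is paired with $\pi_k$ and $\eta^*_x$ with $\pi_n$. Using \eqref{eq:dominate}, we find for $\mu$-a.e.\ $x$
\[
V_1\big((1-\eps)\eta_x+\eps\eta^*_x\big)\le\liminf_n\sum_kw_{n,k}V^{\pi_k}(\eta^k_x)+C\eps\big(1+m_{2p}(\eta^*_x)\big).
\]
Integration and Fatou's lemma give $\ch_{BB}(\mu,\nu)\le\ell+C\eps(1+A)$. Let $\eps\to0$.
\end{proof}

We can now compare the limit with the Gaussian formula \eqref{eq:question}.

\begin{corollary}\label{cor:gap}
In the setting of Theorem~\ref{thm:main}, suppose that $\cc$ is continuous and that $\cc(z)/|z|^2\to\infty$ as $|z|\to\infty$. If $\mu\ne\nu$ and $\ch_{BB}(\mu,\nu)<\infty$, then
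\[
\lim_{\|\pi\|\to0}\cc^\pi(\mu,\nu)<\cg_{BB}(\mu,\nu).
\]
\end{corollary}

\begin{proof}
Let $a\ne0$ have range $H$. Lemma~\ref{lem:cost}(ii), applied in $H$, gives a polynomial $q$ of degree at most two with $q\le\cc$ on $H$ and $\E[q(\sqrt aZ)]=\ch(a)$. If $\cg(a)=\ch(a)$, then $\cc=q$ on $H$, contrary to the growth of $\cc$. Hence $\cg>\ch$ away from $0$.

A finitely valued centred $Y$ with covariance $a$ can be written as $\sqrt a\,\xi$, with $\xi$ finitely valued, centred and of identity covariance: complete $\xi$ on $\ker a$ by independent signs. So $\ch$ is the infimum of the continuous functions $a\mapsto\E[\cc(\sqrt a\,\xi)]$ over such $\xi$. Consequently $\cg-\ch$ is lower semicontinuous.

We may assume $\cg_{BB}(\mu,\nu)<\infty$. Every competitor $X$, with $a=\dq{X}$, satisfies $\E\int_0^1\Tr a_t\d t=v:=m_2(\nu)-m_2(\mu)>0$. Since $\cg(a)/\Tr a\to\infty$ as $\Tr a\to\infty$, there is $K$ such that
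\[
\E\int_0^1\Tr a_t\,\mathbf 1_{\{\Tr a_t>K\}}\d t\le v/4
\]
for all competitors whose $\cg$-cost is at most $\cg_{BB}(\mu,\nu)+1$. For these, the set $\{v/4\le\Tr a_t\le K\}$ has $\mathrm dt\otimes\P$-measure at least $v/(2K)$. On the corresponding compact set of matrices, $\cg-\ch$ has a minimum $\gamma>0$. Therefore $\cg_{BB}(\mu,\nu)\ge\ch_{BB}(\mu,\nu)+\gamma v/(2K)$.
\end{proof}

\begin{example}[radial costs]
Let $\cc(z)=f(|z|^2)$, and let $\operatorname{co}f$ be the convex envelope of $f$ on $[0,\infty)$. Then $\ch(a)=(\operatorname{co}f)(\Tr a)$. Jensen's inequality gives $\ge$. For $\le$, multiply the vector $Y$ in the proof of Lemma~\ref{lem:cost}(i) by an arbitrary independent scalar of second moment one.

Thus $\cc(z)=|z|^{2p}$ leads to $(\Tr a)^p$, whereas $\cg(a)=\E|Z|^{2p}\,a^p$ in dimension one. The cost $\cc(z)=-|z|$ leads to $-\sqrt{\Tr a}$. For $d=1$ this is the problem solved by stretched Brownian motion \cite{BBHK}.
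\end{example}

\begin{example}[no lower semicontinuity]\label{ex:lsc}
Let $d=2$ and $\cc(z)=(z_1^2-z_2^4)^2$. Then $\ch(\operatorname{diag}(1,0))=1$. For $R\ge1$, let $Y=(\pm R^2,\pm R)$, with independent symmetric signs, on an event of probability $R^{-4}$, and $Y=0$ otherwise. This shows that $\ch(\operatorname{diag}(1,R^{-2}))=0$. For $\mu=\delta_0$ and $\nu=\mathcal N(0,\operatorname{diag}(1,0))$, the limit in Theorem~\ref{thm:main} is $1$. The lower semicontinuous envelope of $\ch$ would give $0$.
\end{example}

\begin{remark}[the lower growth bound]\label{rem:lower}
Suppose that $\cc$ satisfies the upper bound in \eqref{eq:growth}, but that $\cc(z_k)/(1+|z_k|^2)\to-\infty$ along some sequence. Let $a$ be positive definite. Give $z_k$ the mass $\eps/(1+|z_k|^2)$, with $\eps>0$ small and fixed. The remaining mass can be placed in a fixed ball so that the mean is $0$ and the covariance is $a$. Hence $\ch(a)=-\infty$.
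\end{remark}

\section{Conclusion}\label{sec:conclusion}

The discrete martingale transport values converge to a Benamou--Brenier cost, as Huesmann and Trevisan anticipated. The Lagrangian is $\ch$ rather than $\cg$, because a discrete martingale may choose the shape of its increments, while the limit retains only their covariance.

Three questions are not addressed here. The first is the rate of convergence, since our argument is not quantitative. The second is the extension to costs that also depend on time and position, for which the convolution step must be modified. The third concerns non-coercive costs, where we prove convergence of values only: which processes, possibly with jumps, arise as limits of almost optimal discrete martingales?

\appendix
\section{Proof of Lemma~\ref{lem:kernel}}\label{app}

A function is lower semianalytic if its strict sublevel sets are analytic. Such functions are universally measurable. We use three facts about non-negative lower semianalytic functions on Borel spaces \cite[Propositions 7.47, 7.48 and 7.50]{BS}. Their infima over the sections of a Borel set are lower semianalytic. So are their integrals against Borel kernels. Finally, these infima admit universally measurable $\eps$-optimal selectors.

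By Lemma~\ref{lem:cost}(i) and the first fact, $\ch$ is lower semianalytic. Let $\mathcal Q$ be the set of laws on $C([0,1];\R^d\times\Sym^d)$ under which the canonical pair $(X,A)$ has the following properties:
\begin{itemize}
\item it starts at $0$, and $A$ is absolutely continuous with $\dot A\ge0$;
\item $X$ is a square integrable martingale, and $X\otimes X-A$ is a martingale.
\end{itemize}
The martingale properties amount to countably many integral conditions, so $\mathcal Q$ is Borel. The derivative $\dot A$ can be chosen jointly Borel in time and path. Hence $Q\mapsto\E^Q\int_0^1\ch(\dot A_t)\d t$ is lower semianalytic. Its infimum over those $Q\in\mathcal Q$ with $X_1\sim\eta$ is $V_1(\eta)$, so $V_1$ is lower semianalytic too. This set of laws is non-empty for every $\eta\in\cP_2^0$, by Proposition~\ref{prop:fv} with $p=1$.

Let $X$ be admissible for $\ch_{BB}(\mu,\nu)$. The conditional law of $(X-X_0,\langle X\rangle)$ given $X_0=x$ belongs to $\mathcal Q$ for $\mu$-a.e.\ $x$. The conditional laws $\eta_x$ of $X_1-X_0$ form a kernel in $\mathcal K$. Therefore $J(X)\ge\int V_1(\eta_x)\d\mu$.

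Conversely, let $(\eta_x)\in\mathcal K$. Select $\eps$-optimal laws $Q_x\in\mathcal Q$ for $V_1(\eta_x)$, and modify the selector on a $\mu$-null set so that it is Borel. Draw $X_0\sim\mu$, and then draw the path $X-X_0$ from $Q_{X_0}$. This gives an admissible martingale with $J(X)\le\int V_1(\eta_x)\d\mu+\eps$.

The proof for $V^\pi$ is the same, with martingale laws on a finite product of copies of $\R^d$. \qed

\end{document}
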